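\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\tad}{$3$-$(\alpha,\delta)$-Sasaki}

\begin{document}

\title[A Short Proof of the Existence of $\mathcal{H}$-Killing Spinors]
{A Short Proof of the Existence of $\mathcal{H}$-Killing Spinors on
3-$(\alpha,\delta)$-Sasaki Manifolds}
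\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agricola and Hofmann that the
Friedrich--Kath bundles of a \tad{} manifold of dimension $4n-1$ are spanned by
$\Hor$-Killing spinors. In an adapted frame, the connection form of the
$\Hor$-Killing equation takes values in $\spn(n)$, which annihilates these
bundles. Their constant sections are therefore solutions, and no curvature has
to be computed. The argument does not need simple connectivity, and it gives
$n+1$ linearly independent solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Special spinor fields tend to accompany reductions of holonomy. Wang determined
the spinors fixed by the Riemannian holonomy groups \cite{Wang}, and B\"ar
classified the complete simply-connected manifolds with real Killing spinors by
passing to the metric cone, where these spinors become parallel \cite{Bar}. The
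cone over a $3$-Sasakian manifold of dimension $4n-1$ has holonomy in $\Sp(n)$,
and this accounts for $n+1$ Killing spinors. Friedrich and Kath had earlier found
Killing spinors by another route: each of the three Sasakian structures defines
a rank $2$ bundle of spinors $E_i$, and a curvature computation shows that the
Killing equation is integrable on it \cite{FK}.

The \tad{} manifolds of Agricola and Dileo \cite{AD} form a larger class, which
contains the $3$-Sasakian manifolds ($\alpha=\delta=1$), the quaternionic
Heisenberg groups ($\delta=0$), and examples with $\alpha\delta<0$. Most of them
are not Einstein, and so have no Killing spinors. Agricola and Hofmann found a
substitute, the \emph{$\Hor$-Killing equation}
\begin{equation}\label{HK}
\nabla^g_Y\psi=\frac{\alpha}{2}\,Y\cdot\psi
+\frac{\alpha-\delta}{2}\sum_{p=1}^3\eta_p(Y)\,\Phi_p\cdot\psi
\qquad\text{for all } Y\in TM,
\end{equation}
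and proved that on a simply-connected \tad{} manifold the bundle
$E=E_1+E_2+E_3$ has rank at least $2$ and is spanned by its solutions
\cite[Thm.~4.1]{AH}. Their proof follows Friedrich and Kath. They first check,
case by case, that the connection defined by \eqref{HK} preserves each $E_i$.
They then show that it is flat there, by computing twisted traces of the
curvature and torsion of the canonical connection with the identities of
\cite{ADS}, and projecting the resulting Clifford products onto $E_i$.

The purpose of this note is to replace these computations by two observations.
In an adapted frame, the connection form of \eqref{HK} lies in
$\spn(n)\subset\so(4n)$. Each $E_i$ is a sum of two lines preserved by
$\spn(n)$, and a simple Lie algebra acts trivially on a line. The only fact we
quote from the theory of \tad{} manifolds is the formula of \cite{AD} for the
first derivatives of the structure tensors, which is also the starting point of
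\cite{AH}.

The idea of treating a Killing-type equation as an $\so(4n)$-connection is due to
B\"ar, and for $\alpha=\delta=1$ our argument is that of B\"ar and Wang written
in a frame. Agricola and H\"oll extended the cone construction to connections
with skew torsion \cite{AHoell}, and \cite{AD} obtains in this way a
hyperk\"ahler structure with torsion on the cone when $\delta<2\alpha$. On
$3$-Sasakian manifolds, Harland and N\"olle showed that the Killing spinors are
parallel for an $\Sp(n-1)$-connection \cite[\S3]{HN}, and Hofmann wrote them down
as constant spinors in the homogeneous case \cite{Hof}. What we add is that the
last term of \eqref{HK} is precisely the correction which keeps B\"ar's
connection form inside $\spn(n)$ for all $\alpha$ and $\delta$.

The results are arranged as follows:
\begin{itemize}
\item In \S\ref{sec:main} we prove the theorem of Agricola and Hofmann
(Theorem~\ref{main}). The solutions are explicit, and $M$ need not be
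simply-connected if it is given its natural spin structure.
\item In \S\ref{sec:count} we record a by-product which is not needed for that
proof: there are always at least $n+1$ independent solutions, and $E$ has rank
exactly $\min(n+1,6)$.
\end{itemize}

\section{Preliminaries}

Our conventions are those of \cite{AH}, and standard facts on spinors can be
found in \cite{LM}. Throughout, $(i,j,k)$ is an even permutation of $(1,2,3)$.
For vectors $v,w$ in a Euclidean space, $v\wedge w$ denotes the skew-symmetric
endomorphism $x\mapsto g(v,x)w-g(w,x)v$. For any skew-symmetric $A$ we have
\begin{equation}\label{bracket}
[A,v\wedge w]=Av\wedge w+v\wedge Aw.
\end{equation}

\subsection{3-$(\alpha,\delta)$-Sasaki Structures}

An \emph{almost $3$-contact metric structure} on $(M^{4n-1},g)$ consists of
orthonormal vector fields $\xi_1,\xi_2,\xi_3$, with dual $1$-forms $\eta_i$, and
skew-symmetric endomorphisms $\varphi_1,\varphi_2,\varphi_3$ of $TM$ such that
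\[
\varphi_i\xi_i=0,\qquad \varphi_i\xi_j=-\varphi_j\xi_i=\xi_k,\qquad
\text{and}\qquad \varphi_i^2=-1,\quad \varphi_i\varphi_j=\varphi_k
\quad\text{on } \Hor:=\{\xi_1,\xi_2,\xi_3\}^\perp .
\]
Evaluating on $\Hor$ and on the three $\xi_p$ gives
\begin{equation}\label{phicomm}
[\varphi_i,\varphi_j]=2\varphi_k-\xi_i\wedge\xi_j .
\end{equation}

\begin{definition}
Put $\Phi_i:=g(-,\varphi_i(-))$. The structure is \emph{\tad{}}, for real
constants $\alpha\neq0$ and $\delta$, if
$d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\eta_j\wedge\eta_k$.
\end{definition}

\begin{proposition}\label{LC}\emph{(\cite[Prop.~2.3.2, Cor.~2.3.1]{AD}).}
The Levi-Civita connection of a \tad{} manifold satisfies
\begin{align*}
(\nabla^g_Y\varphi_i)X&=\alpha[g(X,Y)\xi_i-\eta_i(X)Y]
-2(\alpha-\delta)[\eta_k(Y)\varphi_jX-\eta_j(Y)\varphi_kX]\\
&\quad+(\alpha-\delta)[\eta_j(Y)\eta_j(X)+\eta_k(Y)\eta_k(X)]\xi_i
-(\alpha-\delta)\eta_i(X)[\eta_j(Y)\xi_j+\eta_k(Y)\xi_k],\\
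\nabla^g_Y\xi_i&=-\alpha\varphi_iY-(\alpha-\delta)[\eta_k(Y)\xi_j-\eta_j(Y)\xi_k].
\end{align*}
\end{proposition}

\subsection{Adapted Frames and the Spinor Bundle}\label{sec:spin}

An orthonormal frame $e_1,\dots,e_{4n-1}$ is \emph{adapted} if $e_i=\xi_i$ and
$e_{4p+i}=\varphi_ie_{4p}$ for $i=1,2,3$ and $1\le p\le n-1$. These frames form a
principal $\Sp(n-1)$-bundle $Q$ \cite{Kuo}. As $\Sp(n-1)$ is connected and
simply-connected, its inclusion in $\SO(4n-1)$ lifts to $\Spin(4n-1)$. Thus $Q$
determines an orientation and a spin structure, which we always use. If $M$ is
simply-connected, there is no other spin structure for this orientation.

The spinor bundle is $\Sigma M=Q\times_{\Sp(n-1)}\Sigma$. Here $\Sigma$ is the
irreducible complex Clifford module of $\R^{4n-1}$, of dimension $2^{2n-1}$, on
which
\begin{equation}\label{vol}
X\cdot Y+Y\cdot X=-2g(X,Y),\qquad e_1\cdot e_2\cdots e_{4n-1}=(-1)^n .
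\end{equation}
This is the module of \cite[\S2.3]{AH}. The spin representation of $\so(4n-1)$ is
$\rho(X\wedge Y)=\frac14(X\cdot Y-Y\cdot X)$, or equivalently
$\rho(A)=\frac14\sum_s e_s\cdot Ae_s$. In particular, Clifford multiplication by
the $2$-form $\Phi_p$ is
\begin{equation}\label{Phi}
\Phi_p\cdot{}=-\tfrac12\sum_s e_s\cdot\varphi_pe_s=-2\rho(\varphi_p).
\end{equation}
In a local adapted frame, let $\omega_Y\in\so(4n-1)$ be the Levi-Civita connection
form, so that $\nabla^g_Ye_s=\omega_Ye_s$. On the components of a spinor field,
$\nabla^g_Y$ acts as $Y+\rho(\omega_Y)$.

Finally, the bundles of Friedrich and Kath are
\[
E_i:=\{\psi\in\Sigma M:\ (-2\varphi_iX+\xi_i\cdot X-X\cdot\xi_i)\cdot\psi=0
\ \text{ for all tangent vectors } X\}.
\]

\section{$\mathcal{H}$-Killing Spinors in Adapted Frames}\label{sec:main}

Solutions of \eqref{HK} are called \emph{$\Hor$-Killing spinors}. The following
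statement contains \cite[Thm.~4.1]{AH}.

\begin{theorem}\label{main}
On any \tad{} manifold, each $E_i$ has rank $2$. The bundle $E:=E_1+E_2+E_3$, whose
rank is therefore at least $2$, is spanned by globally defined $\Hor$-Killing
spinors, and these have constant components in every adapted frame.
\end{theorem}

We work in adapted frames. There the $\xi_i$ and $\varphi_i$ are fixed vectors and
matrices on $\R^{4n-1}$, and the $E_i$ are fixed subspaces of $\Sigma$. We keep the
same symbols for them.

\subsection{The Action of $\mathfrak{sp}(n)$ on Spinors}

Write $\R^{4n}=\R e_0\oplus\R^{4n-1}$, where $e_0$ is a new unit vector killed by
$\so(4n-1)$, and set
\[
J_i:=\varphi_i+e_0\wedge\xi_i\in\so(4n).
\]
If each block $(e_{4p},\dots,e_{4p+3})$, $0\le p\le n-1$, is identified with the
standard basis of the quaternions, then $J_1,J_2,J_3$ are the left multiplications
by the imaginary units. Their centralizer in $\so(4n)$ is the simple Lie algebra
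$\spn(n)$, and it contains the Lie algebra $\spn(n-1)$ of the structure group of
$Q$. We extend $\rho$ to $\so(4n)$ by
\begin{equation}\label{rho}
\rho(e_0\wedge X):=\tfrac12X\cdot{}\qquad\text{for } X\in\R^{4n-1}.
\end{equation}
This is a representation, namely a half-spin representation, because
$X\mapsto e_0\cdot X$ identifies the Clifford algebra of $\R^{4n-1}$ with the even
Clifford algebra of $\R^{4n}$.

\begin{lemma}\label{lines}
The eigenspaces $L_i^{\pm}$ of $\rho(J_i)$ for the eigenvalues $\pm n\sqrt{-1}$ are
lines, and $E_i=L_i^+\oplus L_i^-$. Consequently $\rho(\spn(n))$ annihilates $E_i$.
\end{lemma}

\begin{proof}
A cyclic permutation of the indices $1,2,3$ changes an adapted frame by $n$
three-cycles, which preserves \eqref{vol}. So we may take $i=1$. The operators
\[
P_0:=e_1,\qquad P_r:=e_{2r}\cdot e_{2r+1}\quad(1\le r\le 2n-1)
\]
commute and square to $-1$. Since $J_1=\sum_{r=0}^{2n-1}e_{2r}\wedge e_{2r+1}$, we
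have $\rho(J_1)=\frac12\sum_{r=0}^{2n-1}P_r$. Hence $L_1^\pm$ is the subspace on
which all $2n$ operators $P_r$ equal $\pm\sqrt{-1}$.

The condition for $u\in E_1$ is linear in $X$ and trivial for $X=\xi_1$. For a unit
vector $X\perp\xi_1$ it reads $\varphi_1X\cdot u=\xi_1\cdot X\cdot u$, or, after
multiplication by $X$,
\[
X\cdot\varphi_1X\cdot u=\xi_1\cdot u .
\]
For both $X=e_{2r}$ and $X=e_{2r+1}$ this says $P_ru=P_0u$. Therefore
$E_1=L_1^+\oplus L_1^-$.

Among $P_1,\dots,P_{2n-1}$, multiplication by $e_{2r}$ reverses the sign of $P_r$
only. The $2^{2n-1}$ joint eigenspaces of these operators thus have equal
dimension, so they are lines. On the line where they all equal $\pm\sqrt{-1}$, the
relation $P_0P_1\cdots P_{2n-1}=(-1)^n$ from \eqref{vol} forces $P_0=\pm\sqrt{-1}$ as
well. So this line is $L_1^\pm$.

Finally, $\spn(n)$ commutes with $J_1$, so it preserves each of the lines $L_1^\pm$.
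It acts on them by zero because $\spn(n)=[\spn(n),\spn(n)]$.
\end{proof}

\subsection{The Connection Form of the $\mathcal{H}$-Killing Equation}

For a tangent vector $Y$, define in a local adapted frame
\[
B_Y:=(\alpha-\delta)\sum_{p=1}^3\eta_p(Y)\varphi_p,\qquad
\theta_Y:=\omega_Y+B_Y-\alpha\,e_0\wedge Y\in\so(4n).
\]
By \eqref{Phi} and \eqref{rho}, the $\Hor$-Killing equation for a spinor field with
components $u$ is
\begin{equation}\label{HKframe}
Y(u)+\rho(\theta_Y)u=0 .
\end{equation}

\begin{proposition}\label{theta}
On a \tad{} manifold, $\theta_Y\in\spn(n)$ for all $Y$.
\end{proposition}

\begin{proof}
Collecting the coefficients of $\eta_j(Y)$ and $\eta_k(Y)$ in Proposition~\ref{LC}
and using \eqref{phicomm}, we find
\begin{align*}
\nabla^g_Y\varphi_i&=\alpha\,Y\wedge\xi_i+(\alpha-\delta)
\big[\eta_j(Y)(2\varphi_k-\xi_i\wedge\xi_j)-\eta_k(Y)(2\varphi_j-\xi_k\wedge\xi_i)\big]\\
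&=\alpha\,Y\wedge\xi_i-[B_Y,\varphi_i],\\
\nabla^g_Y\xi_i&=-\alpha\varphi_iY-B_Y\xi_i .
\end{align*}
As $\varphi_i$ and $\xi_i$ are constant in the frame, the left-hand sides are
$[\omega_Y,\varphi_i]$ and $\omega_Y\xi_i$. So $A:=\omega_Y+B_Y$ satisfies
$[A,\varphi_i]=\alpha\,Y\wedge\xi_i$ and $A\xi_i=-\alpha\varphi_iY$. Now
\eqref{bracket} gives
\begin{align*}
[A,J_i]&=[A,\varphi_i]+e_0\wedge A\xi_i=\alpha\,(Y\wedge\xi_i-e_0\wedge\varphi_iY),\\
[e_0\wedge Y,J_i]&=-J_ie_0\wedge Y-e_0\wedge J_iY=Y\wedge\xi_i-e_0\wedge\varphi_iY .
\end{align*}
Hence $\theta_Y=A-\alpha\,e_0\wedge Y$ commutes with $J_1$, $J_2$ and $J_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u\in\Sigma$ be annihilated by $\rho(\spn(n))$. Then $u$ is fixed by the
connected group $\Sp(n-1)$, so there is a global spinor field $\psi_u$ with
components $u$ in every adapted frame. It solves \eqref{HKframe}, since $u$ is
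constant and $\rho(\theta_Y)u=0$ by Proposition~\ref{theta}. By Lemma~\ref{lines},
each $E_i$ has dimension $2$ and we may take for $u$ any element of $E_1+E_2+E_3$.
As $u$ runs through a basis of this space, the $\psi_u$ form a global frame of $E$.
\end{proof}

\begin{remark}
Invariantly, $\theta$ is a metric connection on $\R\oplus TM$ for which the $J_i$
are parallel. For $\alpha=\delta=1$ the term $B$ vanishes, and, up to the sign of
$e_0$, we recover the Levi-Civita connection of the hyperk\"ahler cone along $M$, as
in \cite{Bar}. The sign in \eqref{vol} is forced by the theorem: on $E_1$ we have
$P_0P_1\cdots P_{2n-1}=P_0^{2n}=(-1)^n$, so for the other Clifford module $E_1$ is
zero, and likewise $E_2$ and $E_3$.
\end{remark}

\section{The Number of $\mathcal{H}$-Killing Spinors}\label{sec:count}

The proof above applies to every spinor annihilated by $\spn(n)$, whether or not it
lies in $E$. The occurrence of $n+1$ such spinors is well known \cite{Wang}. We
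include the argument because it also determines the rank of $E$.

\begin{proposition}
A \tad{} manifold of dimension $4n-1$ carries at least $n+1$ linearly independent
$\Hor$-Killing spinors, and $E$ has rank $\min(n+1,6)$.
\end{proposition}

\begin{proof}
The $J_i$ span a copy of $\spn(1)$ commuting with $\spn(n)$. Its irreducible
representations are the $\Sym^m\C^2$, on which each $J_i$ has eigenvalues
$(m-2s)\sqrt{-1}$, $0\le s\le m$. By the proof of Lemma~\ref{lines}, the eigenvalues
of $\rho(J_i)$ have modulus at most $n$, and $\pm n\sqrt{-1}$ are simple. So $\Sigma$
has exactly one summand $F\cong\Sym^n\C^2$, and $F$ contains all six lines
$L_i^\pm$. The elements of $F$ annihilated by $\spn(n)$ form a non-zero
$\spn(1)$-submodule, hence all of $F$. The spinors $\psi_u$, $u\in F$, therefore
form an $(n+1)$-dimensional space of solutions.

In $\Sym^n\C^2$, the lines $L_i^\pm$ are spanned by the $n$-th powers of the
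eigenvectors of the $J_i$ on $\C^2$. These six vectors are pairwise
non-proportional, since anticommuting invertible operators have no common
eigenvector. By Vandermonde's determinant, their $n$-th powers span a space of
dimension $\min(n+1,6)$.
\end{proof}

\begin{remark}
In dimension $7$ the rank of $E$ is $3$, in agreement with its basis of auxiliary
spinors found in \cite[\S6]{AH}. From dimension $23$ onwards there are
$\Hor$-Killing spinors outside $E$.
\end{remark}

\end{document}
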